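\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\title{All Limit Points of the Spectral Radii of Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffman and Shearer found all limit points of the spectral radii of graphs. For connected $r$-uniform hypergraphs, Lu and Man proved that the least limit point is $(r-1)!\sqrt[r]{4}$, and they listed the hypergraphs up to this value. In this paper, we find all limit points for every $r\geq 3$. They are the numbers $(r-1)!\sqrt[r]{\lambda}$ for which $\lambda\geq\psi^5\approx 4.0796$ or $\lambda$ lies in an explicit sequence increasing from $4$ to $\psi^5$. Here $\psi$ is the real root of $x^3=x+1$. We also give a necessary and sufficient condition for the spectral radius to be at most $(r-1)!\sqrt[r]{2+\sqrt5}$, and we prove that no local condition can replace it.
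\end{abstract}

\section{Introduction}
The study of graphs with small spectral radius starts from the theorem of Smith \cite{smith}: a connected graph has spectral radius at most $2$ exactly when it is a simply-laced Dynkin diagram or an extended one. Hoffman \cite{Hoffman} showed that the limit points of the spectral radii of graphs below $\sqrt{2+\sqrt5}$ form an increasing sequence beginning with $2$. Shearer \cite{shearer} showed that every number from $\sqrt{2+\sqrt5}$ on is a limit point. The graphs up to this threshold were listed by Cvetkovi\'c, Doob and Gutman \cite{CDG} and by Brouwer and Neumaier \cite{BN}. Those up to $\frac32\sqrt2$ were studied by Woo and Neumaier \cite{WN} and by Lan and Lu \cite{LL}. The two tasks of finding all limit points and finding the structures below a given one are called the Hoffman program; see \cite{WWB} for a survey that includes hypergraphs.

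We consider both tasks for $r$-uniform hypergraphs. With the normalization of \cite{LM}, the spectral radius of $H=(V,E)$ is
$$\rho(H)=r!\max_{{\bf x}\in{\mathbb R}^V_{\geq0},\ {\bf x}\neq0}\frac{\sum_{e\in E}\prod_{v\in e}x_v}{\sum_{v\in V}x_v^r}.$$
It is convenient to work with
$$\lambda(H)=\left(\frac{\rho(H)}{(r-1)!}\right)^r\qquad\mbox{and}\qquad \Lambda(q)=q+2+q^{-1}.$$
Let $\psi\approx1.3247$ be the real root of $x^3=x+1$, and let $\varphi=\frac{1+\sqrt5}{2}$. Then $\Lambda(\psi)=\psi^5\approx4.0796$ and $\Lambda(\varphi)=\varphi^3=2+\sqrt5\approx4.2361$. A \emph{limit point} is the limit of a sequence of pairwise distinct values.

Lu and Man \cite{LM} proved that $4$ is the least limit point of $\lambda(H)$, and they classified the connected hypergraphs with $\lambda(H)\leq4$. Cha, Liu and Shan \cite{CLS} recently extended both results to the $\alpha$-spectral radius. In \cite{LM2}, Lu and Man showed that $\lambda(H)\leq2+\sqrt5$ forces a quipu structure; this condition is necessary but not sufficient. Man, Lu and Zhang \cite{MLZ} described the hypergraphs between the two limit points $4$ and $\psi^5$. Further limit points are inherited from graphs (see also \cite{KF}). Padding the edges of graphs with new vertices gives the half-line $[2+\sqrt5,\infty)$, but only countably many limit points below it.

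In this paper, we determine the whole set. Theorem \ref{limit} says that, for every $r\geq3$, the limit points of $\lambda(H)$ form the set
$$\{4\}\cup\{\Lambda(q_*)\}\cup\{\Lambda(q_j)\colon j\geq3\}\cup[\psi^5,\infty),$$
where $q_*,q_j>1$ are given by $q_*^4=q_*+1$ and $q_j^{\,j}(1+q_j-q_j^3)=1$. So the half-line starts strictly earlier than it does for graphs. On this scale, $\psi^5$ is only the second limit point of graphs.

For each bound $\lambda\in(\psi^5,2+\sqrt5\,]$, Theorem \ref{char} gives a necessary and sufficient condition for $\lambda(H)\leq\lambda$. The condition is an explicit recurrence in the path lengths of a quipu, not a list like Smith's. Theorem \ref{nonlocal} shows that it cannot be checked on pieces with a bounded number of branchings. Finally, Corollary \ref{forbidden} finds all bounds that can be expressed by finitely many forbidden subhypergraphs, as Jiang and Polyanskii \cite{JP} did for graphs.

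Our main tool is the labeling method of \cite{LM}. To fill the interval $[\psi^5,2+\sqrt5\,]$, we expand real numbers in a kind of continued fraction whose digits are the distances between branching edges. The greedy choice of digits follows the idea of Shearer \cite{shearer}. Oliveira \cite{Oliveira} uses a related expansion argument, and a similar change of variable, for Laplacian limit points. The structural facts that we need are proved again here, but we claim no priority for them. They belong to \cite{LM2} up to $2+\sqrt5$, and to \cite{MLZ} below $\psi^5$. We have not had access to the full text of \cite{MLZ}, and the limit points below $\psi^5$ may be implicit there.

Section 2 reduces labelings to inequalities at the branchings. Section 3 treats the hypergraphs with $\lambda(H)\leq2+\sqrt5$, and Section 4 treats the limit points.

\section{Notation and Lemmas}
Throughout, $r\geq3$ is fixed, and hypergraphs are finite and $r$-uniform. A \emph{leaf vertex} is a vertex of degree one. We write $A_n$ for the loose path with $n$ edges and $C_n$ for the loose cycle with $n\geq2$ edges; $C_2$ consists of two edges with two common vertices. It is clear from the definition that $\lambda(H')\leq\lambda(H)$ whenever $H'\subseteq H$.

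\begin{definition}\cite{LM}
We say that $H$ is \emph{$\alpha$-subnormal} if its incidences $v\in e$ can be given positive labels $B(v,e)$ with $\sum_{e\ni v}B(v,e)\leq1$ at every vertex $v$ and $\prod_{v\in e}B(v,e)\geq\alpha$ at every edge $e$.
\end{definition}

\begin{lemma}[Lu and Man \cite{LM}]\label{LM}
\mbox{}
\begin{enumerate}
\item A connected hypergraph $H$ has $\lambda(H)\leq1/\alpha$ if and only if it is $\alpha$-subnormal.
\item $\lambda(A_n)<4=\lambda(C_n)$, and $\lambda(A_n)\to4$.
\item If $H$ arises from a connected graph $G$ by adding $r-2$ new vertices to each edge, then $\lambda(H)=\rho(G)^2$.
\end{enumerate}
\end{lemma}

A \emph{branching vertex} is a vertex of degree at least three. A \emph{branching edge} is an edge with at least three non-leaf vertices. Both are called \emph{nodes}.

Let $H$ be connected. Take its bipartite incidence graph and delete the leaf vertices of $H$. The nodes are the points of degree at least three in the remaining graph. If there is no node, then $H$ is $A_n$ or $C_n$. Otherwise the graph splits into \emph{threads}, each of which starts at a node and runs through points of degree two. A thread that stops at a point of degree one is a \emph{pendant path}. A thread that stops at a node, possibly the starting one, is a \emph{link}.

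The \emph{length} of a thread is the number of non-branching edges of $H$ on it. A pendant path has length at least one, while a link may have length zero. A node of degree $d$ in the graph has $d$ \emph{arms}, one for each direction in which a thread leaves it. Thus a pendant path accounts for one arm and a link for two.

For $0<\alpha\leq\frac14$, define $q\geq1$ by $1/\alpha=\Lambda(q)$, and put
$$s=\frac1{1+q},\qquad u=\frac q{1+q},\qquad f(x)=\frac{\alpha}{1-x},\qquad p_j=f^j(0).$$
Here $f^j$ is the $j$-th iterate, and we set $f(x)=\infty$ for $x\geq1$. We have $s+u=1$ and $su=\alpha$, so $s$ and $u$ are the fixed points of $f$. The numbers $p_1=\alpha,p_2,\ldots$ increase to $s$. If $x>u$, then $f^k(x)=\infty$ for large $k$, because the iterates increase and $f$ has no fixed point in $(u,1)$.

When $q>1$, we call $t(x)=\frac{x-s}{u-x}$ the \emph{coordinate} of $x<u$. It is increasing and maps $(s,u)$ onto $(0,\infty)$. On that interval $t(1-x)=1/t(x)$. Substitution gives
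\begin{equation}\label{coord}
t(f(x))=\frac{t(x)}{q},\qquad 1-x=\frac{q+t(x)}{(1+q)(1+t(x))}.
\end{equation}
Hence $f^k(x)\to s$ for every $x<u$. Since $t(0)=-1/q$, we also get
\begin{equation}\label{pj}
1-p_j=\frac{q^{j+2}-1}{(q+1)(q^{j+1}-1)}.
\end{equation}

\begin{definition}
An \emph{$\alpha$-loading} of $H$ gives each arm a \emph{load} in $[\alpha,1)$, subject to the following conditions.
\begin{itemize}
\item[(L1)] The loads $x$ at a branching vertex satisfy $\sum x\leq1$. The loads at a branching edge satisfy $\prod(1-x)\geq\alpha$.
\item[(L2)] The arm of a pendant path of length $j$ has load at least $p_j$.
\item[(L3)] The loads $x,x'$ of a link of length $k$ satisfy $x\geq f^k(1-x')$.
\end{itemize}
\end{definition}

Condition (L3) is symmetric in $x$ and $x'$, since $f(y)\leq z$ is equivalent to $f(1-z)\leq1-y$ for $y,z\in(0,1)$. If $x,x'\in(s,u)$ have coordinates $t,t'$, then (L3) reads
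\begin{equation}\label{link}
tt'\geq q^{-k}.
\end{equation}
Note also that an $\alpha$-loading is an $\alpha'$-loading for every $\alpha'<\alpha$.

\begin{lemma}\label{load}
Let $H$ be connected with at least one node, and let $0<\alpha\leq\frac14$. Then $\lambda(H)\leq1/\alpha$ if and only if $H$ has an $\alpha$-loading.
\end{lemma}
\begin{proof}
We use Lemma \ref{LM}. Let $B$ be an $\alpha$-subnormal labeling; all its labels lie in $[\alpha,1]$. To an arm that begins with the incidence $v\in e$, give the load $B(v,e)$ if its node is $v$, and $1-B(v,e)$ if its node is $e$. As $v$ is not a leaf vertex, this load lies in $[\alpha,1)$. Condition (L1) is immediate.

Now walk along a thread. Let an incidence $v\in e$ carry the number $B(v,e)$ if it is crossed from $e$ to $v$, and $1-B(v,e)$ if it is crossed from $v$ to $e$. The inequality at a vertex of degree two says that this number does not decrease. The inequality at a non-branching edge implies that it goes from $z$ to at least $f(z)$. On a link, the first number is $1-x'$ and the last is $x$. On a pendant path walked towards its node, the first number is at least $\alpha=f(0)$ and the last is the load. This proves (L2) and (L3).

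Conversely, take a loading and label all leaf vertices by $1$. On each thread, start with $1-x'$ or $\alpha$ as above and take equality at every step. By (L2) and (L3), the numbers stay in $(0,1)$ and the last one is at most the load of the arm reached. Lowering a load preserves (L1), so the resulting labeling is $\alpha$-subnormal.
\end{proof}

The next lemma explains why $\psi$ appears.

\begin{lemma}\label{range}
If $q\geq\psi$, then in any $\alpha$-loading the loads of all links lie in $[s,u]$. If $q>\psi$, they lie in $(s,u)$.
\end{lemma}
\begin{proof}
Let $x,x'$ be the loads of a link. The node with load $x'$ has two other arms, each of load at least $\alpha$. By (L1),
$$1-x'\geq\min\left\{2\alpha,\ \frac{\alpha}{(1-\alpha)^2}\right\}.$$
Here $2\alpha=2us>s$ and
\begin{equation}\label{fork}
\frac{\alpha}{(1-\alpha)^2}-s=\frac{q^3-q-1}{(1+q)(q^2+q+1)^2}\geq0.
\end{equation}
Thus $x'\leq u$, and $x\geq f^k(1-x')\geq s$. Both inequalities are strict if $q>\psi$. Now exchange $x$ and $x'$.
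\end{proof}

A node with exactly one link arm, taken together with its pendant paths, is called an \emph{end}. If the paths of an end $X$ have lengths $j_1,\ldots,j_d$, its \emph{weight} is
$$x_X=\sum_ip_{j_i}\qquad\mbox{or}\qquad x_X=\frac{\alpha}{\prod_i(1-p_{j_i})},$$
according as the node is a vertex or an edge. Conditions (L1) and (L2) can be met at $X$ exactly when the link arm has load at most $1-x_X$.

As in \cite{LM}, $E_{i,j,k}$ denotes a vertex with three pendant paths of the indicated lengths, and $S_4$ denotes a vertex with four pendant edges. Likewise $F_{i,j,k}$ and $H_{i,j,k,l}$ denote an edge with three or four pendant paths. We write $E_{i,j,*}$, $F_{i,j,*}$ and $H_{i,j,k,*}$ for the corresponding ends, where $*$ marks the link.

The function $x_X-u$ of $\alpha\in(0,\frac14]$ is continuous and strictly increasing, and it tends to $-1$ as $\alpha\to0$. If $x_X\leq\frac12$ at $\alpha=\frac14$, put $\lambda_X=4$. Otherwise let $\lambda_X>4$ be the unique value of $1/\alpha$ at which $x_X=u$. For $k\geq1$, let $X(k)$ be the end $X$ with a pendant path of length $k$ in place of its link. Let $X(k)Y$ consist of two ends joined by a link of length $k$.

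\begin{lemma}\label{long}
As $k\to\infty$, we have $\lambda(X(k))\to\lambda_X$ and $\lambda(X(k)Y)\to\max\{\lambda_X,\lambda_Y\}$. If the limit of such a sequence is $4$, then no term exceeds $4$. If $\lambda_X>4$, then $\lambda(X(k)X)>\lambda_X$ for all $k$.
\end{lemma}
\begin{proof}
Let $\mu$ be the claimed limit. The hypergraphs contain $A_k$, so the lower limit is at least $4$. Fix $\alpha<\frac14$.

If $1/\alpha>\mu$, then the weights of the ends are less than $u$. Give the arms marked $*$ the loads $1-x_X$ and $1-x_Y$, which exceed $s$. Since $p_k<s$ and $f^k(x_X)\to s$, this yields a loading for large $k$.

If $1/\alpha<\mu$, we may assume $x_X>u$. In any loading, the arm $*$ of $X$ has load $x'\leq1-x_X<s$. For large $k$ this contradicts (L2), as $p_k\to s$, or (L3), as $f^k(1-x')\geq f^k(x_X)=\infty$. The limits now follow from Lemma \ref{load}.

If $\mu=4$, then the load $\frac12$ on the arms marked $*$ gives a $\frac14$-loading for every $k$. Finally, let $1/\alpha=\lambda_X>4$, so that $x_X=u$. A loading of $X(k)X$ would give $s=1-x_X\geq f^k(x_X)=u$, which is false.
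\end{proof}

\begin{lemma}\label{delete}
A connected hypergraph $H$ with $m\geq2$ edges has a connected proper subhypergraph $H'$ with $\rho(H')\geq(1-\frac1m)\rho(H)$.
\end{lemma}
\begin{proof}
Take a vector attaining $\rho(H)$, and delete the edge that contributes least to the numerator. The quotient is still at least $(1-\frac1m)\rho(H)$. It is a weighted average of the quotients on the components of what remains, so one of these components will do.
\end{proof}

\section{The hypergraphs with $\lambda(H)\leq2+\sqrt5$}
In this section we fix $q$ with $\psi<q\leq\varphi$, and we put $\lambda=\Lambda(q)=1/\alpha$. Thus $\lambda$ is any number in $(\psi^5,2+\sqrt5\,]$.

A \emph{joint of size $m$} is a branching edge with exactly three arms: two link arms and a pendant path of length $m$. We use the word quipu in the following sense (compare \cite{WN,LM2}).
\begin{itemize}
\item An \emph{open quipu} consists of an end $X$, joints of sizes $m_1,\ldots,m_n$ ($n\geq0$) and an end $Y$, joined in this order by links of lengths $k_0,\ldots,k_n$.
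\item A \emph{closed quipu} consists of joints of sizes $m_1,\ldots,m_n$ ($n\geq1$) in cyclic order, with a link of length $k_i$ from the $i$-th joint to the next.
\end{itemize}

Every end has $x_X\geq\min\{2\alpha,\alpha/(1-\alpha)^2\}>s$, by \eqref{fork}. Put $\tau_X=t(x_X)>0$ if $x_X<u$, and $\tau_X=\infty$ otherwise. For $m\geq1$ let
$$c_m=\frac{1+q^{m+1}(q^2-q-1)}{q^{m+1}-q},\qquad d_m=\frac{q^{m+3}-q^2-q+1}{q^{m+2}-q^2}>0.$$
Define a nondecreasing function on $[0,\infty]$ by
$$g_m(t)=\frac{1+d_mt}{c_m-t}\quad\mbox{if }t<c_m,\qquad g_m(t)=\infty\quad\mbox{otherwise}.$$
To a quipu we attach the recurrence
\begin{equation}\label{rec}
w_i=q^{-k_i}g_{m_i}(w_{i-1}),\qquad 1\leq i\leq n.
\end{equation}

\begin{theorem}\label{char}
Let $\psi^5<\lambda\leq2+\sqrt5$. A connected $r$-uniform hypergraph $H$ has $\rho(H)\leq(r-1)!\sqrt[r]{\lambda}$ if and only if it is one of the following:
\begin{enumerate}
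\item a path $A_n$ or a cycle $C_n$;
\item a single node with pendant paths of lengths $j_1,\ldots,j_d$, where $\sum_ip_{j_i}\leq1$ if the node is a vertex and $\prod_i(1-p_{j_i})\geq\alpha$ if it is an edge;
\item an open quipu for which \eqref{rec}, started at $w_0=q^{-k_0}\tau_X$, gives $w_n\tau_Y\leq1$;
\item a closed quipu for which \eqref{rec} gives $w_n\leq w_0$ for some $w_0\in(0,\infty)$.
\end{enumerate}
\end{theorem}

In item 4, $w_n$ is a fractional linear function of $w_0$ on the interval where it is finite. So that condition is a single quadratic inequality on an interval.

At the top of the range, the conditions take a simple form. Item 1 below recovers the lists of \cite{BN,LM2}. Item 2 is in the spirit of the conditions of Lan and Lu \cite{LL} for graphs.

\begin{corollary}\label{golden}
Let $\lambda=2+\sqrt5$.
\begin{enumerate}
\item The hypergraphs in item 2 of Theorem \ref{char} are $S_4$, $E_{1,j,k}$, $E_{2,2,k}$, $E_{2,3,3}$ and $F_{i,j,k}$; for $r\geq4$ also $H_{1,1,k,l}$ with $k\leq3$, $H_{1,1,4,4}$, $H_{1,1,4,5}$, $H_{1,2,2,2}$ and $H_{1,2,2,3}$; and for $r\geq5$ also an edge with five pendant edges. The ends with $\tau_X<\infty$ are $E_{1,j,*}$, $F_{i,j,*}$, and $H_{1,1,k,*}$ with $k\leq3$.
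\item In a quipu with $\lambda(H)\leq2+\sqrt5$, a link between joints of sizes $m$ and $m'$ has length at least $m+m'-1$. Conversely, a quipu has $\lambda(H)\leq2+\sqrt5$ if it has a joint, all such links have length at least $m+m'+5$, and every link from an end $X$ to a joint of size $m$ has length at least $m+1+\log_\varphi(2\tau_X)$. The constants $-1$ and $5$ are best possible.
\end{enumerate}
\end{corollary}

Let $K(k_0,\ldots,k_n)$ be the open quipu in which both ends are $F_{1,1,*}$ and all joints have size one. We call it a \emph{caterpillar}.

\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,2,4,5,8}{\draw[fill=black!15] (\x,0)--(\x+0.5,0.8)--(\x+1,0)--cycle;}
\foreach \x in {1,3,6,7}{
 \draw[fill=black!55] (\x,0)--(\x+0.5,0.8)--(\x+1,0)--cycle;
 \draw[fill=black!15] (\x+0.5,0.8)--(\x+0.15,1.6)--(\x+0.85,1.6)--cycle;}
\node at (4.5,-0.6) {$K(1,2,0)$ for $r=3$; the four nodes are dark};
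\end{tikzpicture}
\end{center}

\begin{theorem}\label{nonlocal}
Let $\psi^5<\lambda\leq2+\sqrt5$. For every $N\geq1$ there is a sequence $(k_0,\ldots,k_n)$ with $n\geq N$ such that $\lambda(K(k_0,\ldots,k_n))>\lambda$, while
$$\lambda(K(k_0,\ldots,k_{n-1}))\leq\lambda\qquad\mbox{and}\qquad\lambda(K(k_1,\ldots,k_n))\leq\lambda.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{char}]
If $H$ has no node, use Lemma \ref{LM}. If it has a node but no link, then it has only one node, and item 2 is Lemma \ref{load}. So assume that $H$ has a link.

We first show that $H$ is a quipu if $\lambda(H)\leq\varphi^3$. For this step take $q=\varphi$, so that $\alpha=\varphi^{-3}$, $s=\varphi^{-2}$ and $u=\varphi^{-1}$. Fix a loading, and consider a node with at least two link arms. By Lemma \ref{range}, link arms have loads greater than $s$.
\begin{itemize}
\item If the node is a vertex, then $\sum x>2s+\alpha=1$.
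\item If it is an edge with three link arms, then $\prod(1-x)<u^3=\alpha$.
\item If it is an edge with at least four arms, then $\prod(1-x)<u^2(1-\alpha)^2<u^3=\alpha$, because $(1-\alpha)^2<0.59<u$.
\end{itemize}
Each case violates (L1). So every node is an end or a joint, and the connected hypergraph $H$ is a quipu.

Now return to the given $q$. By Lemma \ref{range}, we need only consider link loads with positive coordinates. At an end $X$, the condition on the coordinate $t$ of the link arm is $t\tau_X\leq1$. At a joint of size $m$, the condition is $(1-x)(1-x')(1-p_m)\geq\alpha$. By \eqref{coord} and \eqref{pj}, this becomes
$$(q^{m+2}-1)(q+t)(q+t')\geq q(q+1)(q^{m+1}-1)(1+t)(1+t').$$
Expanding and dividing by $q^{m+2}-q^2$, we get
\begin{equation}\label{joint}
t+t'+d_mtt'\leq c_m,\qquad\mbox{that is,}\qquad t'g_m(t)\leq1.
\end{equation}

Let $y_i$ and $z_i$ be the coordinates at the beginning and at the end of the $i$-th link. By \eqref{link} and \eqref{joint}, an open quipu has a loading if and only if the system
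\begin{equation}\label{system}
\begin{gathered}
y_0\tau_X\leq1,\qquad z_n\tau_Y\leq1,\\
y_iz_i\geq q^{-k_i}\ \ (0\leq i\leq n),\qquad y_i\,g_{m_i}(z_{i-1})\leq1\ \ (1\leq i\leq n)
\end{gathered}
\end{equation}
has a positive solution. Any solution has $z_i\geq w_i$ by induction on $i$, so $w_n\tau_Y\leq1$. Conversely, if $w_n\tau_Y\leq1$, then all $w_i$ are finite, and $z_i=w_i$, $y_i=q^{-k_i}/w_i$ is a solution.

For a closed quipu, the system is the second line of \eqref{system} for $1\leq i\leq n$, with $z_0=z_n$. Given a solution, put $w_0=z_n$. The same induction gives $w_n\leq z_n=w_0$. Conversely, if $w_n\leq w_0$, take $y_i=q^{-k_i}/w_i$ for all $i$, $z_i=w_i$ for $i<n$, and $z_n=w_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{golden}]
Here $p_1+s=2p_2=u$ and $u^3=\alpha$. To five decimals, $u=0.61803$ and
$$p_1,\ldots,p_6=0.23607,\ 0.30902,\ 0.34164,\ 0.35857,\ 0.36803,\ 0.37355.$$
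The ends $E_{1,j,*}$, $F_{i,j,*}$ and $H_{1,1,3,*}$ have weight less than $u$. The ends $E_{2,2,*}$, $H_{1,1,4,*}$ and $H_{1,2,2,*}$ do not, and neither does a vertex with three pendant paths or an edge with four. Weights increase with the lengths of the paths, so this gives the list of ends.

If $x_X<u$, then every $X(k)$ satisfies item 2 of Theorem \ref{char}. So do $S_4$, $E_{2,3,3}$, $H_{1,1,4,5}$, $H_{1,2,2,3}$ and the edge with five pendant edges. At a vertex, the inequality fails for the lengths $(2,3,4)$, $(3,3,3)$ and $(1,1,1,2)$, and for five paths. At an edge, it fails for $(1,1,4,6)$, $(1,1,5,5)$, $(1,2,2,4)$, $(1,2,3,3)$, $(2,2,2,2)$ and $(1,1,1,1,2)$, and for six paths. Item 1 follows by monotonicity.

For item 2, inequality \eqref{joint} is now
$$(\varphi^{m+1}-\varphi)(t+t')+(\varphi^{m+2}-2)\,tt'\leq1.$$
It forces $1/t>\varphi^{m+1}-\varphi\geq\varphi^{m-1}$, so \eqref{link} gives $k>m+m'-2$. On the other hand, it holds for $t=t'=\frac12\varphi^{-m-1}$, where the left side is less than $1-\frac34\varphi^{-m}$. Use these coordinates at all joints, and $1/\tau_X$ at each end $X$. Since $4<\varphi^3$, the stated lengths satisfy \eqref{link}.

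Since $g_1(0)=1$, the recurrence for $K(k,1,k)$ gives $w_0\to0$, $w_1\to\varphi^{-1}<c_1=1$ and $w_2\to0$ as $k\to\infty$. So the constant $-1$ is attained. A closed quipu with one joint needs $\varphi^{-k}\leq tt'<c_m^2/4$, that is, $\varphi^k>4(\varphi^{m+1}-\varphi)^2$. This fails for $k=2m+4$ and large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlocal}]
Call a sequence \emph{good} if its caterpillar $K$ has $\lambda(K)\leq\lambda$, and \emph{bad} otherwise. A \emph{block} is a nonempty run of consecutive terms. The caterpillar of a block is a subhypergraph of the caterpillar of the whole sequence, so every block of a good sequence is good. It suffices to find a bad sequence in which all blocks of at most $N$ terms are good. A shortest bad block of it then has the required properties.

Write $c,d,g$ for $c_1,d_1,g_1$. We have $c=q^2-1-q^{-1}$, which increases from $0$ at $q=\psi$ to $1$ at $q=\varphi$. Hence $0<c\leq1$. Let $\eta=\tau_{F_{1,1,*}}$, which is finite because $\alpha/(1-\alpha)^2<\frac49<u$. Put
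$$\Phi_a=q^{-a}g,\qquad\beta=\frac{c(q-1)}{q+cd}<c.$$
Then $g(0)=1/c$ and $g(\beta)=q/c$. On $[0,\beta]$ we have
$$0<g'(t)=\frac{1+cd}{(c-t)^2}\leq g'(\beta)=\frac{(q+cd)^2}{c^2(1+cd)}.$$

\medskip\noindent\emph{Step 1: digits.}
Let $\sigma=\sigma_0\in(0,q/c]$. There is a unique integer $a_1\geq0$ with $q^{a_1}\sigma\in(1/c,q/c]$. Hence there is a unique $\sigma_1\in(0,\beta]$ with $\sigma=\Phi_{a_1}(\sigma_1)$. Since $\beta<1<q/c$, we can repeat this forever. We obtain the \emph{digits} $a_1,a_2,\ldots$ of $\sigma$, and numbers $\sigma_i\in(0,\beta]$ with $\sigma_{i-1}=\Phi_{a_i}(\sigma_i)$.

For $i\geq2$ we have $q^{-a_i}<c\,\sigma_{i-1}\leq c\beta$. Therefore, on $[0,\beta]$,
\begin{equation}\label{contract}
\Phi_{a_i}'\leq\theta:=c\beta g'(\beta)=(q-1)\frac{q+cd}{1+cd}<q(q-1)\leq1.
\end{equation}
Let $a_n^*\geq0$ be the least integer with $q^{-a_n^*}\eta\leq\sigma_n$, and put
$$\sigma^{(n)}=\Phi_{a_1}\circ\cdots\circ\Phi_{a_n}(q^{-a_n^*}\eta).$$
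By monotonicity, the argument of $\Phi_{a_i}$ in this expression lies in $(0,\sigma_i]$. So \eqref{contract} gives
\begin{equation}\label{approx}
0\leq\sigma-\sigma^{(n)}\leq g'(\beta)\,\theta^{n-1}\beta\longrightarrow0.
\end{equation}

\medskip\noindent\emph{Step 2: gluing two expansions.}
Let $\omega\in(0,q/c]$ have digits $b_1,b_2,\ldots$, and define $b_n^*$ and $\omega^{(n)}$ in the same way. Consider the sequence
$$T_n(\sigma,\omega)=(a_n^*,a_n,\ldots,a_2,\ a_1+b_1,\ b_2,\ldots,b_n,b_n^*).$$
Solve \eqref{system} from both ends towards the middle link, using the symmetry of \eqref{joint}. The largest coordinate that the left part allows at this link is $1/(q^{a_1}\sigma^{(n)})$. The largest that the right part allows is $1/(q^{b_1}\omega^{(n)})$. By \eqref{link},
\begin{equation}\label{glue}
T_n(\sigma,\omega)\mbox{ is good}\quad\Longleftrightarrow\quad\sigma^{(n)}\omega^{(n)}\leq1.
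\end{equation}

\medskip\noindent\emph{Step 3: a bad sequence with good blocks.}
The interval $(1/q,q)$ lies in $(0,q/c]$ and is closed under taking reciprocals. It is uncountable, so it contains numbers $\sigma<\sigma'$ with the same first $N$ digits. By \eqref{approx} and \eqref{glue}, the sequences $T_n(\sigma,1/\sigma)$ and $T_n(\sigma',1/\sigma')$ are good for all $n$. For the same reason, $T=T_n(\sigma',1/\sigma)$ is bad for some $n\geq N$.

Take a block of $T$ with at most $N$ terms. If it lies strictly to the left of the middle term, it is a block of $T_n(\sigma',1/\sigma')$. Otherwise it involves at most the first $N$ digits of $\sigma'$, so it is a block of $T_n(\sigma,1/\sigma)$. In both cases it is good.
\end{proof}

\begin{remark}
The quipu structure stops exactly at $2+\sqrt5$. If $q>\varphi$, then $u^3>\alpha$, so some $x\in(s,u)$ has $(1-x)^3\geq\alpha$. Take any connected cubic graph. Replace its vertices by branching edges, and its edges by links of a length $k$ with $t(x)^2\geq q^{-k}$. The constant load $x$ shows that the result has $\lambda(H)\leq\Lambda(q)$.
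\end{remark}

\section{All limit points}
Let $q_*>1$ be the root of $q^4=q+1$. For $j\geq3$, let $q_j>1$ be the root of
$$q^j(1+q-q^3)=1.$$
The proof below shows that $q_j$ exists and is unique, and that $q_j$ increases to $\psi$.

\begin{theorem}\label{limit}
Let $r\geq3$. The limit points of the spectral radii of connected $r$-uniform hypergraphs are exactly the numbers $(r-1)!\sqrt[r]{\lambda}$ with
$$\lambda\in\{4\}\cup\{\Lambda(q_*)\}\cup\{\Lambda(q_j)\colon j\geq3\}\cup[\psi^5,\infty).$$
Each of them is a limit of strictly larger spectral radii, except the one with $\lambda=4$, which is not.
\end{theorem}

In increasing order, the first values of $\lambda$ are
$$4,\quad\Lambda(q_3)\approx4.0136,\quad\Lambda(q_4)\approx4.0315,\quad\Lambda(q_*)\approx4.0399,\quad\Lambda(q_5)\approx4.0452.$$

\begin{proof}
We work with $\lambda(H)$ in place of $\rho(H)$.

\medskip\noindent\emph{Step 1: every $\lambda\geq\psi^5$ is a limit from above.}
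Let $\psi^5<\lambda\leq2+\sqrt5$ and $N\geq2$. Take the caterpillar $K(k_0,\ldots,k_n)$ of Theorem \ref{nonlocal}, and let $H$ be a minimal connected subhypergraph of it with $\lambda(H)>\lambda$. Since $H$ is not contained in $K(k_0,\ldots,k_{n-1})$, it has an edge beyond the last joint. In the same way it has an edge before the first joint. Being connected, it contains all $n$ joints, so it has at least $N$ edges. By minimality and Lemma \ref{delete},
$$\lambda<\lambda(H)\leq\left(1-\tfrac1N\right)^{-r}\lambda.$$
Letting $N\to\infty$, we see that $\lambda$ is a limit point.

Shearer's theorem \cite{shearer} states that every real number $\mu\geq\sqrt{2+\sqrt5}$ is a limit point of the spectral radii of connected graphs. By item 3 of Lemma \ref{LM}, every $\lambda\geq2+\sqrt5$ is a limit point of $\lambda(H)$. So the values $\lambda(H)$ are dense in $[\psi^5,\infty)$, and each point of this half-line is a limit from above.

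\medskip\noindent\emph{Step 2: every limit point below $\psi^5$ is $4$ or some $\lambda_X$.}
Let $\alpha_0,s_0,u_0$ be the values of $\alpha,s,u$ at $q=\psi$. From $1+\psi=\psi^3$ and $\psi^5=\psi^4+1$ we get
\begin{equation}\label{plastic}
\alpha_0=\psi^{-5},\qquad s_0=\psi^{-3},\qquad u_0=\psi^{-2},\qquad1-\alpha_0=\psi^{-1}.
\end{equation}
Suppose that the $H_n$ are connected and that the distinct values $\lambda(H_n)$ tend to $\lambda<\psi^5$. If infinitely many $H_n$ have no node, then $\lambda=4$ by Lemma \ref{LM}, and these terms are at most $4$. So assume that every $H_n$ has a node. After dropping finitely many terms, we can fix $\alpha_1\in(\alpha_0,\frac14)$ such that every $H_n$ has an $\alpha_1$-loading.

By \eqref{plastic}, $2s_0+\alpha_0>1.1$ and $u_0^2(1-\alpha_0)=\alpha_0$. Choose $\varepsilon>0$ with
\begin{equation}\label{eps}
2(s_0-\varepsilon)+\alpha_0>1,\qquad(u_0+\varepsilon)^2(1-\alpha_0)<\alpha_1.
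\end{equation}
Then choose $J$ such that $p_J\geq s_0-\varepsilon$ at $\alpha=\alpha_0$. Call an arm \emph{long} if it belongs to a link or to a pendant path of length at least $J$. An $\alpha_1$-loading is also an $\alpha_0$-loading. So, by Lemma \ref{range} and (L2), every long arm has load at least $s_0-\varepsilon$. By \eqref{eps} and (L1) for $\alpha_1$, no node has two long arms.

It follows that $H_n$ is a single node with at most one pendant path of length at least $J$, or two ends joined by a link with all pendant paths shorter than $J$. A node has at most $\max\{4,r\}$ arms, since $5\alpha_1>1$. Apart from the length of one thread, this leaves finitely many possibilities. Hence some subsequence has the form $X(k_n)$ or $X(k_n)Y$, with fixed ends and $k_n\to\infty$. By Lemma \ref{long}, $\lambda$ equals $\lambda_X$ or $\lambda_Y$. If $\lambda=4$, the same lemma shows that the terms of the subsequence are at most $4$.

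Thus $4$ is not a limit from above. It is a limit point by Lemma \ref{LM}. Every $\lambda_X>4$ is a limit from above, by the last statement of Lemma \ref{long}.

\medskip\noindent\emph{Step 3: the ends with $\lambda_X<\psi^5$.}
These are the ends with $x_X<u_0$ at $\alpha=\alpha_0$. At this value $p_1=\psi^{-5}$ and $p_2=\psi^{-4}$, and therefore
$$p_1+p_2=u_0,\qquad(1-p_2)(1-p_3)=1-p_2-\alpha_0=s_0,\qquad(1-p_1)^3=s_0.$$
So the ends $E_{1,2,*}$, $F_{2,3,*}$ and $H_{1,1,1,*}$ all have weight exactly $u_0$. Also $3p_1>u_0$. The weight increases strictly when a pendant path is lengthened or added. This leaves only
$$E_{1,1,*},\qquad F_{1,j,*}\ (j\geq1),\qquad F_{2,2,*}.$$
All of these have weight less than $u_0$. For $F_{1,j,*}$ this follows from $(1-p_1)(1-p_j)>\psi^{-1}u_0=s_0$, and for the other two it follows from monotonicity. All of them exist for every $r\geq3$.

At $\alpha=\frac14$ we have $p_j=\frac{j}{2j+2}$, and the three weights are $\frac12$, $\frac{2(j+1)}{3(j+2)}$ and $\frac9{16}$. Hence $\lambda_X>4$ exactly for $F_{1,j,*}$ with $j\geq3$ and for $F_{2,2,*}$. For these ends, $\lambda_X=\Lambda(q)$, where $q$ is the unique solution of $x_X=u$ with $q>1$.

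For $F_{1,j,*}$ the equation is $(1-p_1)(1-p_j)=s$. By \eqref{pj} it reads
$$(q^2+q+1)(q^{j+2}-1)=(q+1)^2(q^{j+1}-1),$$
which simplifies to $q^j(1+q-q^3)=1$. For $F_{2,2,*}$ the equation is $(1-p_2)^2=s$, or
$$(q+1)(q^2+1)^2=(q^2+q+1)^2,$$
which simplifies to $q^4=q+1$. This gives the stated list. Finally, $q_j$ increases with $j$ because the weights do, and $0<1+q_j-q_j^3\leq q_3^{-j}$ shows that $q_j\to\psi$.
\end{proof}

Given a bound $\lambda$, call $H$ \emph{minimal forbidden} if $\lambda(H)>\lambda$ and every proper subhypergraph $H'$ has $\lambda(H')\leq\lambda$. Such a hypergraph is connected. A hypergraph satisfies the bound exactly when it contains no minimal forbidden one. Theorem \ref{limit} gives the hypergraph counterpart of the theorem of Jiang and Polyanskii \cite{JP}.

\begin{corollary}\label{forbidden}
Let $r\geq3$ and $\lambda>0$. The bound $\rho(H)\leq(r-1)!\sqrt[r]{\lambda}$ has finitely many minimal forbidden hypergraphs if and only if $\lambda<\psi^5$ and $\lambda\notin\{\Lambda(q_*),\Lambda(q_3),\Lambda(q_4),\ldots\}$.
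\end{corollary}
\begin{proof}
Suppose there are finitely many, and let $\mu>\lambda$ be the least of their values. Then no value $\lambda(H)$ lies in $(\lambda,\mu)$, so $\lambda$ is not a limit from above. Suppose instead that there are infinitely many. Then their numbers of edges are unbounded, and Lemma \ref{delete} shows that $\lambda$ is a limit from above. Now apply Theorem \ref{limit}.
\end{proof}

\end{document}
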